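# PENETRATION LENGTHS OF AN INCOMPRESSIBLE CHIRAL FLUID

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how a static magnetic field enters a stack of layers of a locally neutral, incompressible Chern-Simons fluid, by minimizing the full non-linear energy with no ansatz for the profiles. A field parallel to the layers had been estimated to reach a depth proportional to $\sqrt L$, where $L$ is the width of the sample. We prove that the depth is proportional to $L$, and we compute the coefficient up to an error exponentially small in the inverse field. A weak field orthogonal to the layers is screened. The ground state is then unique and free of vortices, and we obtain its penetration length in closed form. This length exceeds the London length, and a uniform field of order $1/L$ survives throughout the interior.

## 1. Introduction.

In the mean field theory of anyon superconductors the Meissner effect comes from a gapless compressional mode [1], [2]. Donatis and Iengo [3] studied a different chiral fluid, in which the Chern-Simons field strength follows the fluctuation of the density. Its energy is formally that of Zhang, Hansson and Kivelson [4], and its spectrum has a gap. The Chern-Simons potential can now cancel the electromagnetic one, so it is not obvious that a magnetic field is screened at all.

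In [5] the same authors considered a stack of such layers, with a background that neutralizes the charge locally. By comparing trial configurations they reached two conclusions. A field orthogonal to the layers is screened within about a London length. A field parallel to the layers reaches a depth $l_z\sim(L\delta)^{1/2}$, where $L$ is the width of the sample and $\delta$ is an edge thickness fixed by hand. Since then $l_z/L\to0$, they spoke of quasi screening.

We know of no later treatment of this problem, but several of its ingredients have been studied. These include the edge of the Chern-Simons fluid [6], the chiral surface states of a quantum Hall stack [7], type I and type II Hall liquids [8], and the transport of one layer coupled to three-dimensional electromagnetism [9]. The closest recent work is that of Okuma [10]. He found numerically that the edge states of a free Chern insulator, at fixed particle number and in a prescribed uniform field, give a diamagnetic susceptibility proportional to the size. A similar edge mechanism operates below, where the field is determined self-consistently.

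Here we solve the minimization problems posed in [5], with error bounds that are uniform in the size of the sample. For the parallel field there is no quasi screening. In a large thick sample and a weak field,
$$
l_z\simeq\frac{7\zeta(3)}{\pi^3 s}\,L\simeq\frac{0.271}{s}\,L , \tag{1.1}
$$
where $s$ is a material constant, close to one for the parameters of [5]. For the orthogonal field we prove that screening does occur, with all vortex configurations allowed. For the parameters of [5], however, the penetration length is about thirty times the variational estimate.

Two tools are borrowed. One is the Bogomol'nyi identity [11], already applied in [3] to the vortices of this fluid. The other is the division of the order parameter by a known solution [12], followed by a bound of the vorticity by the kinetic energy, as done in [13] for surface superconductivity.

Section 2 defines the model. Section 3 explains the mechanism and states the results, which are proved in sections 4 and 5. In both geometries the stack behaves as an insulator whose lateral surface is a superconducting sheet.

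## 2. The effective energy.

The layers are parallel to the $(x,y)$ plane, with spacing $d$. In an applied field $\vec B_M$ the energy of [5] is
$$
H=\int d^3x\Big\{\frac{|(\vec\nabla-ie\vec A^{em}-i\vec A^{CS})\phi|^2+c_J|\partial_z\phi|^2}{2md}+\frac{\hat g}{md}(\delta\rho)^2+\frac12(\vec B-\vec B_M)^2\Big\}. \tag{2.1}
$$
Here the covariant derivative acts in the plane, $\delta\rho=|\phi|^2-\rho_0$, and $\vec\nabla\wedge\vec A^{CS}=(2\pi/k)\delta\rho$. The integral of $\delta\rho$ over each layer is zero. We take $e,k,\hat g,c_J>0$.

We measure lengths in units of $r_0=\sqrt{k/2\pi\rho_0}$ and magnetic fields in units of $1/er_0^2$, and we call $\vec h$ the applied field. We put
$$
\phi=\sqrt{\rho_0}\,\psi,\qquad \rho=|\psi|^2=1+n,\qquad \vec A=er_0\vec A^{em},\qquad \vec a=r_0\vec A^{CS},\qquad \vec w=\vec A+\vec a ,
$$
so that $\vec\nabla\wedge\vec a=n$. The remaining parameters are $c_J$ and
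$$
\gamma=\frac{k\hat g}{\pi},\qquad \lambda=\frac1{r_0}\sqrt{\frac{md}{e^2\rho_0}},\qquad s=\sqrt{1+\frac{\gamma}{\lambda^2}} . \tag{2.2}
$$
Thus $\lambda$ is the London length. We drop an overall factor from $H$ and subtract the energy of the state $\psi=1$, $\vec B=0$.

*Orthogonal field.* All layers are alike and the energy is
$$
G_\perp=\int dxdy\,\big\{|(\vec\nabla-i\vec w)\psi|^2+\gamma n^2+\lambda^2(B^2-2hB)\big\},\qquad B=\vec\nabla\wedge\vec w-n . \tag{2.3}
$$
We minimize over all complex $\psi$ and real $\vec w$ in the Sobolev space $H^1$, with $\int n=0$. Unless stated otherwise the sample is the slab $0<x<L$, periodic in $y$ with period $L_y$.

*Parallel field.* The field $\vec h$ points along $x$, and the cross section of the sample is $\Omega=(0,L)\times(0,L_z)$. As in [5], the configurations do not depend on $y$, the potentials point along $y$, and $a$ vanishes on both sides of the sample. A phase of $\psi$ only adds energy, so we take $\psi=f\ge0$. Then $\vec B=(-\partial_zA,0,\partial_xA)$ and
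$$
G_\parallel=\int_\Omega dxdz\,\big\{(\partial_xf)^2+c_J(\partial_zf)^2+\rho w^2+\gamma n^2+\lambda^2(|\nabla A|^2+2h\,\partial_zA)\big\}, \tag{2.4}
$$
$$
w=A+a,\qquad \partial_xa=n,\qquad a(0,z)=a(L,z)=0 . \tag{2.5}
$$
We minimize over all $f,A\in H^1(\Omega)$ compatible with (2.5). A minimizer exists by the direct method, the term $\rho w^2$ controlling the constant part of $A$.

We define the penetration lengths by the flux that has entered per exposed face:
$$
l_x=\frac1{2hL_y}\int B\,dxdy,\qquad l_z=\frac1{2hL}\int_\Omega B_x\,dxdz . \tag{2.6}
$$
For the step and exponential profiles of [5] these are the lengths used there.

Below, $c$ and $C$ denote positive constants, which may change from line to line. They depend on $\gamma$ and $\lambda$, and in the parallel case also on $c_J$ and $r=L_z/L$. Unless stated otherwise they do not depend on $L$, $L_y$ or $h$.

## 3. Qualitative picture and statement of the results.

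### 3.1. Field orthogonal to the layers.

Far from the edges the fluid avoids kinetic energy by taking $\vec w=0$, that is $n=-B$. A uniform field $B$ therefore removes from the bulk a number of particles proportional to $BL$. These must be stored at the edges, at a cost proportional to $(BL)^2$, while the magnetic gain is proportional to $hBL$. The balance is at $B\propto h/L$. The interior field is small, but it carries a finite flux, which an exponential trial profile leaves out.

The length that governs this balance is
$$
\ell=\lambda\,\sqrt{1+\frac{4\lambda^2(\gamma+s)}{(2\gamma+s)^2}} . \tag{3.1}
$$
Let $\bar x=\min(x,L-x)$.

**Result A.** *There are $h_0,L_0,\kappa>0$, depending only on $\gamma$ and $\lambda$, with the following property. For $0<|h|\le h_0$, $L\ge L_0$ and any $L_y$, the energy $G_\perp$ has exactly one minimizer up to gauge transformations. It is independent of $y$, and $\psi$ has no zeros. Its field satisfies $|B(x)-B_{in}|\le C|h|e^{-\kappa\bar x}$ for a constant $B_{in}$, and*
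$$
B_{in}=\frac{2\ell}{s^2L+2\ell}\,h\,(1+\epsilon_1),\qquad l_x=\frac{s^2L}{s^2L+2\ell}\,\ell\,(1+\epsilon_2),\qquad |\epsilon_{1,2}|\le C\big(|h|+e^{-\kappa L}\big). \tag{3.2}
$$

Thus $\ell$ is the weak field penetration length of a large sample, and a fraction $1/s^2$ of the flux is spread uniformly over the interior. The London value is recovered for $\gamma\to\infty$, while for $\lambda\to\infty$ one has $\ell\propto\lambda^2$.

Take $k=2$ and, as in [5], $\hat g=10$, $\rho_0=4\cdot10^{-3}$ Å$^{-2}$ and a London length of $850$ Å. Then (3.1) gives $\ell r_0\simeq3\cdot10^4$ Å, against the estimate $9.8\cdot10^2$ Å of [5], and $1/s^2\simeq0.999$.

Screening itself holds for any shape, in an explicit range of fields. Define
$$
h_-=-\min\Big(s-1,\frac1{2\lambda^2}\Big),\qquad h_+=\min\Big(s+1,\frac1{2\lambda^2}\Big). \tag{3.3}
$$

**Result B.** *Let the cross section be the slab or any bounded Lipschitz domain, and let $\Sigma$ be the area lying within unit distance of its boundary. For $h\neq0$ in a compact subinterval of $(h_-,h_+)$, every configuration with $G_\perp\le0$, and so every minimizer, satisfies*
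$$
\int B^2\le Ch^2\,\Sigma,\qquad 0\le\frac1h\int B\le C\,\Sigma . \tag{3.4}
$$
*The constant depends on the subinterval but not on the domain. If instead $|h-1|>s$, minimizers in the slab have $\liminf_{L\to\infty}l_x/L>0$.*

For $\gamma\le1+1/(4\lambda^2)$ one has $h_-=1-s$, so this end of the range cannot be improved. For $\gamma\le1$ and $\lambda\ge1/2$, a field with $s-1<|h|<1/(2\lambda^2)$ is expelled in one orientation and admitted in the other. This parallels the asymmetry under doping discussed in [8].

### 3.2. Field parallel to the layers.

Again $w\simeq0$ in the bulk. On the sides $x=0,L$ the potential $a$ vanishes, so $w=A$ there, and a large $A$ is expensive. In [5] the potential $A$ was taken independent of $x$, and this edge cost had to be paid in full. But $A$ can bend to zero at the sides. The field lines then enter and leave through the faces $z=0,L_z$, and no charge is stored at the edges.

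With $w=0$ we have $n=-\partial_xA$. Apart from the gradients of $f$, the energy density becomes $\lambda^2[s^2(\partial_xA)^2+(\partial_zA)^2+2h\partial_zA]$, which contains no microscopic length. Put $\xi=x/L$ and $\eta=z/L$. The minimizer of this reduced energy that vanishes on the sides is $A_*=hL\,U(\xi,\eta)$, where
$$
U=\frac4{\pi^2s}\sum_{j\ \rm odd}\frac{\sin j\pi\xi}{j^2}\,Z_j(\eta),\qquad Z_j(\eta)=\frac{\sinh[\,j\pi s(r/2-\eta)]}{\cosh(j\pi sr/2)} . \tag{3.5}
$$
We call $\vec B_*$ its field. Its penetration length is $\Theta L$, with
$$
\Theta=\frac8{\pi^3s}\sum_{j\ \rm odd}\frac{\tanh(j\pi sr/2)}{j^3}\ \longrightarrow\ \frac{7\zeta(3)}{\pi^3s}\qquad(r\to\infty). \tag{3.6}
$$
Our main result is that this describes the minimizers of the non-linear energy.

**Result C.** *There is $h_0>0$, independent of $L$, such that for $0<|h|\le h_0$ and $L\ge2$ every minimizer of $G_\parallel$ satisfies*
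$$
\Big|\frac{l_z}L-\Theta\Big|+\frac{\|\vec B-\vec B_*\|_{L^2(\Omega)}}{|h|L}\le C\Big(e^{-c/|h|}+\frac{\log L}{\sqrt L}\Big). \tag{3.7}
$$
*Moreover, for every $h\ne0$, weak or not, $\liminf_{L\to\infty}l_z/L>0$.*

The value $\Theta$ is established in the class of $y$-independent configurations used in [5]. The last statement, which rules out quasi screening, remains true if $y$-dependent configurations and vortices are admitted.

Like [5], the energy (2.4) omits the stray field outside the sample. Including it changes the limiting profile but not its scale. Let $\Omega_1=(0,1)\times(0,r)$, and let $\mathcal D$ be any open rectangle containing the closure of $\Omega_1$.

**Result D.** *Let the last term of (2.4) be integrated over $L\mathcal D$. As $L\to\infty$ and $h\to0$, at any relative rate, the rescaled minimizers $A/hL$ converge in $H^1(\mathcal D)$ to the unique minimizer of*
$$
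I(V)=\int_{\mathcal D}\big(|\nabla V|^2+2\partial_\eta V\big)+(s^2-1)\int_{\Omega_1}(\partial_\xi V)^2 \tag{3.8}
$$
*among the functions that vanish on the sides $\{0,1\}\times[0,r]$. The limiting field vanishes on no open subset of $\Omega_1$.*

We add a heuristic remark, which is not used below. For $s\simeq1$, Result A suggests treating each side as a sheet of energy $\lambda^2A^2/\ell$ per unit area. The slowest mode $e^{-pz}$ then obeys $p\tan(pL/2)=1/\ell$. We therefore expect the square root law of [5] in narrow samples, $L\ll\ell$, in the form $l_z\simeq\sqrt{L\ell/2}$, and the law (1.1) for $L\gg\ell$.

## 4. Screening of a field orthogonal to the layers.

### 4.1. The one-dimensional solution.

For $\psi=f(x)>0$ and $\vec w=w(x)\hat y$, the equations obtained by varying (2.3) are
$$
\lambda^2B'=f^2w,\qquad w'=B+n,\qquad -f''+w^2f+2(\gamma n-\lambda^2B-\mu)f=0 . \tag{4.1}
$$
The boundary conditions are $B=h$ and $f'=0$ at $x=0,L$, and $\mu$ is the multiplier for $\int n=0$. We construct a solution here, and show in section 4.2 that it is the ground state.

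For a constant $\beta$ with $|\beta|\le|h|$, put
$$
B=\beta+p/\lambda^2,\qquad n=-\beta+q,\qquad \mu=-(\gamma+\lambda^2)\beta .
$$
Then $w=p'/\rho$ with $\rho=1-\beta+q$, and (4.1) becomes
$$
\begin{aligned}
p''-\lambda^{-2}p-q&=(q-\beta)(\lambda^{-2}p+q)+\frac{p'q'}{\rho},\\
\tfrac14q''-\gamma q+p&=(q-\beta)(\gamma q-p)+\frac{q'^2+4p'^2}{8\rho},
\end{aligned}\tag{4.2}
$$
with $p=\lambda^2(h-\beta)$ and $q'=0$ at both ends.

**4.1.1. The linear problem.**

Let $W=e^{\kappa\bar x}$ and $\|v\|_j=\sum_{i\le j}\|Wv^{(i)}\|_{L^2(0,L)}$. Uniformly in $L\ge1$,
$$
\sup W(|v|+|v'|)\le C\|v\|_2,\qquad \int_0^L|v|\le C\|v\|_0 . \tag{4.3}
$$

Replace the right hand sides of (4.2) by given functions $F_1,F_2$, and impose $p=q'=0$ at the ends. Multiply the two equations by $-pW^2$ and $-qW^2$, add, and integrate. The terms in $pq$ cancel, leaving
$$
\int W^2\Big(p'^2+\frac{p^2}{\lambda^2}+\frac{q'^2}4+\gamma q^2\Big)+2\int WW'\Big(pp'+\frac{qq'}4\Big)=-\int W^2(F_1p+F_2q).
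$$
For $W=1$ this shows that the problem is coercive, so it has a unique solution by the Lax-Milgram lemma. Since $|W'|\le\kappa W$, for small $\kappa$ the second integral is at most half the first in modulus. The equations then bound the second derivatives, and we obtain, uniformly in $L$,
$$
\|(p,q)\|_2\le C\|(F_1,F_2)\|_0 . \tag{4.4}
$$

Next we solve the homogeneous equations near one edge. Let $S=\sqrt{4\gamma+4s+\lambda^{-2}}$ and define $\varphi$ by
$$
\varphi''+S\varphi'+2s\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0 . \tag{4.5}
$$
This is a damped oscillator. We fix $\kappa$ so small that $\varphi$ and its derivatives are $O(e^{-2\kappa x})$. Because
$$
(\partial^2-S\partial+2s)(\partial^2+S\partial+2s)=\partial^4-(4\gamma+\lambda^{-2})\partial^2+4s^2 ,
$$
the pair
$$
(p_e,q_e)=\frac{2\lambda^2}{2\gamma+s}\Big(\gamma\varphi-\frac{\varphi''}4,\ \varphi\Big) \tag{4.6}
$$
makes the left hand sides of (4.2) vanish. It has $q_e'(0)=0$ and, since $\varphi''(0)=-2s$, also $p_e(0)=\lambda^2$.

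Integration of (4.5) gives $\int_0^\infty\varphi=S/2s$. The identity $\lambda^2s^2S^2=(2\gamma+s)^2+4\lambda^2(\gamma+s)$ shows that (3.1) can be written $\ell=\lambda^2sS/(2\gamma+s)$. Hence
$$
\int_0^\infty q_e=\frac\ell{s^2},\qquad\int_0^\infty(\lambda^{-2}p_e+q_e)=\ell . \tag{4.7}
$$

Let $(p_1,q_1)$ solve the homogeneous equations on $(0,L)$ with $p_1=\lambda^2$ and $q_1'=0$ at both ends. The sum of (4.6) and its mirror image meets these boundary conditions up to $O(e^{-2\kappa L})$. We remove the mismatch by functions supported near the ends and apply (4.4). This gives $\|(p_1,q_1)\|_2\le C$ and
$$
\int_0^Lq_1=\frac{2\ell}{s^2}+O(e^{-\kappa L}),\qquad\int_0^L(\lambda^{-2}p_1+q_1)=2\ell+O(e^{-\kappa L}). \tag{4.8}
$$

**4.1.2. The non-linear problem.**

Write $(p,q)=(h-\beta)(p_1,q_1)+(p_2,q_2)$. Consider the ball $\|(p_2,q_2)\|_2\le|h|$, with $h$ small. There, by (4.3), $\rho\ge1/2$, and the right hand sides of (4.2) have norm $\|\cdot\|_0$ at most $Ch^2$ and Lipschitz constant at most $C|h|$. By (4.4) and the contraction principle there is a solution with $\|(p_2,q_2)\|_2\le Ch^2$, which depends continuously on $\beta$. The required smallness of $h$ does not depend on $L$.

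It remains to impose $\int n=0$, that is
$$
\beta L-(h-\beta)\int q_1-\int q_2=0 . \tag{4.9}
$$
For large $L$ and small $h$, the left hand side has the sign of $-h$ at $\beta=0$ and the sign of $h$ at $\beta=h$. So there is a root, and it satisfies
$$
\beta=\frac{h\int q_1+O(h^2)}{L+\int q_1},\qquad \int_0^LB=\int_0^L(B+n)=(h-\beta)\int_0^L(\lambda^{-2}p_1+q_1)+O(h^2).
$$
Put $B_{in}=\beta$. Then (4.8) gives (3.2), and (4.3) gives $|B-B_{in}|\le C|h|e^{-\kappa\bar x}$.

### 4.2. Exclusion of vortices.

For any complex $u$ and real $\vec v$, write
$$
\vec D=\vec\nabla-i\vec v,\qquad\vec j={\rm Im}(\bar u\vec Du),\qquad J=2\,{\rm Im}(\overline{D_xu}\,D_yu).
$$
Then $|J|\le|\vec Du|^2$, and differentiation gives the Bogomol'nyi identity $\vec\nabla\wedge\vec j=J-|u|^2\,\vec\nabla\wedge\vec v$. Hence, for any Lipschitz function $\chi$ vanishing on the boundary,
$$
\int\vec\nabla\chi\wedge\vec j=-\int\chi\,\big(J-|u|^2\,\vec\nabla\wedge\vec v\big). \tag{4.10}
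$$
By density this holds for all $u,\vec v\in H^1$, whatever the zeros of $u$. We also need the quadratic form
$$
Q_t(n,B)=(\gamma+t)n^2+t\,nB+\lambda^2B^2 . \tag{4.11}
$$
It is positive definite when $t^2<4\lambda^2(\gamma+t)$, that is when $1-s<t/(2\lambda^2)<1+s$.

Call $f,w_0,n_0,B_0$ the solution of section 4.1, and $G_0$ its energy. Write an arbitrary configuration as $\psi=fu$, $\vec w=w_0\hat y+\vec v$, and put
$$
\tilde n=n-n_0=f^2(|u|^2-1),\qquad\tilde B=B-B_0=\vec\nabla\wedge\vec v-\tilde n .
$$
The kinetic term is
$$
|(\vec\nabla-i\vec w)\psi|^2=f^2|\vec Du|^2+(f'^2+f^2w_0^2)|u|^2+ff'\partial_x|u|^2-2f^2w_0\,j_y .
$$
We subtract its value on the solution and integrate the third term by parts, using $f'=0$ at the ends. By the last equation of (4.1), the second and third terms then give $-2\int(\gamma n_0-\lambda^2B_0-\mu)\tilde n$. The rest of $G_\perp-G_0$ is
$$
\int\big\{2\gamma n_0\tilde n+\gamma\tilde n^2+2\lambda^2(B_0-h)(\vec\nabla\wedge\vec v-\tilde n)+\lambda^2\tilde B^2\big\}.
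$$
The terms linear in $\tilde n$ add up to $2(\mu+\lambda^2h)\int\tilde n=0$.

The function $\chi=2\lambda^2(h-B_0)$ vanishes on the boundary, and $\chi'=-2f^2w_0$ by (4.1). Therefore
$$
G_\perp-G_0=\int\big\{f^2|\vec Du|^2+\gamma\tilde n^2+\lambda^2\tilde B^2+\chi'j_y-\chi\,\vec\nabla\wedge\vec v\big\}.
$$
Using (4.10) we arrive at the exact identity
$$
G_\perp-G_0=\int\big\{f^2\big(|\vec Du|^2-tJ\big)+Q_t(\tilde n,\tilde B)\big\},\qquad t=\frac{2\lambda^2(h-B_0)}{f^2}. \tag{4.12}
$$
By section 4.1, $|t|\le C|h|$ uniformly in $L$. For small $h$, then, $|t|\le1/2$ and $Q_t$ is positive definite, so $G_\perp\ge G_0$. Equality requires $|u|=1$ and $\vec Du=0$, which means that the configuration is a gauge transform of the solution. This completes the proof of Result A.

### 4.3. Samples of arbitrary shape.

Let $\tau=2\lambda^2h$, and let $E=G_\perp+\tau\int B$ be the sum of the positive terms of (2.3). We apply (4.10) to $(u,\vec v)=(\psi,\vec w)$, taking for $\chi$ the function $t=\tau\min(1,{\rm dist})$, where dist is the distance from the boundary. Since $\int B=\int(B+n)$, we find
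$$
G_\perp=\int\big\{|\vec D\psi|^2-tJ+Q_t(n,B)\big\}-R,\qquad R=\int\big\{(\tau-t)(B+n)+\vec\nabla t\wedge\vec j\big\}. \tag{4.13}
$$
For $h$ in a compact subinterval of $(h_-,h_+)$, the first integral is at least $cE$. The integrand of $R$ is supported in the boundary layer of area $\Sigma$, and $|\vec j|\le\sqrt{1+n}\,|\vec D\psi|$. The Schwarz inequality gives
$$
|R|\le C|h|\big(\Sigma^{1/2}E^{1/2}+\Sigma^{1/4}E^{3/4}\big).
$$
If $G_\perp\le0$, then $cE\le|R|$. Hence $E\le Ch^2\Sigma$, and so also $|R|\le Ch^2\Sigma$. Finally $\tau\int B=E-G_\perp$ lies between $0$ and $E+|R|$. This proves (3.4).

For the converse we empty a fraction $\epsilon$ of the slab. For $x<\epsilon L$ take $f=0$ and $w=(h-1)(x-\epsilon L)$, so that $B=h$. For $x>\epsilon L$ take $w=0$, and let $f$ rise linearly over a unit interval to the constant value that gives $\int n=0$. Beyond that interval $n=-B=\epsilon/(1-\epsilon)+O(1/L)$. The energy is
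$$
\frac{G_\perp}{LL_y}=\epsilon\lambda^2\Big[\frac{s^2}{1-\epsilon}-(h-1)^2\Big]+O(1/L), \tag{4.14}
$$
with an error depending on $h$ and $\epsilon$. If $|h-1|>s$, the bracket is negative for small $\epsilon$. Every configuration obeys $G_\perp\ge-\tau\int B=-4\lambda^2h^2L_yl_x$. So for a minimizer $l_x/L$ stays away from zero, and Result B is proved.

## 5. Macroscopic penetration of a field parallel to the layers.

### 5.1. Trial configurations.

The field $\vec B_*$ diverges logarithmically at the corners, so we truncate the series. Let $A_N$ and $\Theta_N$ be $A_*$ and $\Theta$ with the sums restricted to odd $j\le N$. Constants in this section do not depend on $N$. The function $A_N$ vanishes at $x=0,L$ and satisfies
$$
s^2\partial_x^2A_N+\partial_z^2A_N=0,\qquad\partial_zA_N\big|_{z=0,L_z}=-h\,g_N,\qquad g_N=\frac4\pi\sum_{j\le N}\frac{\sin j\pi\xi}j . \tag{5.1}
$$
Here $g_N$ is the truncated sine series of the constant $1$. Orthogonality and an integration by parts give
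$$
\int_\Omega(1-g_N)^2\le\frac{CL^2}N,\qquad\int_\Omega|\nabla(A_*-A_N)|^2\le2h^2L^2(\Theta-\Theta_N)\le\frac{Ch^2L^2}{N^2}, \tag{5.2}
$$
$$
\int_\Omega\big[s^2(\partial_xA_N)^2+(\partial_zA_N)^2\big]=-h\int_\Omega\partial_zA_N=2h^2L^2\Theta_N . \tag{5.3}
$$

Define
$$
\nu=-\partial_xA_N,\qquad M=\frac4\pi|h|\sum_{j\le N}\frac1j,\qquad K(z)=|\nu(0,z)|+|\nu(L,z)|+\int_0^L|\partial_x\nu|\,dx .
$$
Note that $M\le C|h|\log 2N$. We have $|Z_j|\le1$, and both $|Z_j|$ and $|Z_j'|/(j\pi s)$ are bounded by $e^{-j\pi s\eta}+e^{-j\pi s(r-\eta)}$. Summing term by term,
$$
|\nu|\le M,\qquad\int_0^{L_z}K\,dz\le CML,\qquad\int_\Omega|\nabla\nu|^2\le CM^2 . \tag{5.4}
$$

If $M\le1/2$, the configuration $A=A_N$, $a=-A_N$, $f=\sqrt{1+\nu}$ satisfies (2.5) and has $w=0$. By (5.3) and (5.4),
$$
\min G_\parallel\le G_N+CM^2,\qquad G_N=-2\lambda^2h^2L^2\Theta_N . \tag{5.5}
$$

For an arbitrary $h\neq0$ take instead $A=-a=\sigma A_1$, with $\sigma=\min\big(1,\pi s/(8|h|)\big)$. Then $|n|\le1/2$, and the energy is at most $-2\sigma\Theta_1\lambda^2h^2L^2+Ch^2$. On the other hand, dropping the positive terms of (2.4) gives $G_\parallel\ge-4\lambda^2h^2L\,l_z$. Every minimizer therefore has
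$$
l_z\ge\tfrac12\sigma\Theta_1L-C/L . \tag{5.6}
$$
This proves the last statement of Result C. We have used only one trial configuration and the positivity of the dropped terms. So (5.6) also holds, with $l_z$ averaged over $y$, in any larger class of configurations.

### 5.2. An estimate in a single layer.

To obtain a matching lower bound we must control $w$. The difficulty is that the term $\rho w^2$ gives no control where the fluid is depleted. We show that the other terms make up for this.

Take any configuration and fix $z$. For almost every $z$ the function $w(\cdot,z)$ belongs to $H^1(0,L)$. Define
$$
\varepsilon=\rho w^2+\gamma(n-\nu)^2+\lambda^2(\partial_xA+\nu)^2,\qquad\mathcal E=\int_0^L\varepsilon\,dx,
$$
$$
T=2\gamma\int_0^L\nu\,\partial_xw\,dx-2(\gamma+\lambda^2)\,[\nu w]_{x=0}^{x=L} . \tag{5.7}
$$
We claim that there is $M_0>0$, depending only on $\gamma$ and $\lambda$, such that for $M\le M_0$ and $L\ge1$
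$$
|T|\le\tfrac12\mathcal E+CMK . \tag{5.8}
$$

Let $M\le1/4$ and $0<\theta\le\sqrt{\gamma/8}$, and consider a point where $|w|>\theta$. If $\rho\ge1/2$ there, then $\varepsilon\ge\theta^2/2$. If $\rho<1/2$, then $|n-\nu|\ge1/4$, and $\varepsilon\ge\gamma/16\ge\theta^2/2$ again. Since $\partial_xw=(\partial_xA+\nu)+(n-\nu)$, it follows that
$$
|\partial_xw|\le C\sqrt\varepsilon\le C\varepsilon/\theta\qquad\text{wherever }|w|>\theta . \tag{5.9}
$$

Split $w=w_1+w_2$, with $w_1=\max(-\theta,\min(w,\theta))$. By (5.9), $\int|\partial_xw_2|\,dx\le C\mathcal E/\theta$. Since $\int\rho\,dx=L$, there is a point where $w^2\le\mathcal E/L$. At that point $|w_2|\le w^2/4\theta\le\mathcal E/4\theta$. Hence $\sup|w_2|\le C\mathcal E/\theta$.

The contribution of $w_2$ to $T$ is therefore at most $C_1M\mathcal E/\theta$ in modulus, with $C_1$ depending only on $\gamma$ and $\lambda$. The contribution of $w_1$ is at most $C\theta K$, after an integration by parts. We choose $\theta=2C_1M$, which is allowed when $M$ is small enough. This proves (5.8).

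### 5.3. The penetration length.

Let $\tilde A=A-A_N$. Then $\partial_x\tilde A=\partial_xA+\nu$ and $n-\nu=\partial_xw-\partial_x\tilde A$. We expand the last two terms of (2.4) around $(\nu,A_N)$. The constant term is $G_N$, and the linear terms are
$$
2\gamma\int_\Omega\nu\,\partial_xw+2\lambda^2\int_\Omega\big[s^2\partial_xA_N\,\partial_x\tilde A+(\partial_zA_N+hg_N)\,\partial_z\tilde A\big]+2\lambda^2h\int_\Omega(1-g_N)\,\partial_z\tilde A .
$$
We integrate the middle term by parts. By (5.1) only the sides $x=0,L$ contribute, and there $\tilde A=A=w$. That term thus equals $-2(\gamma+\lambda^2)\int[\nu w]_0^L\,dz$. We obtain the exact identity
$$
G_\parallel=G_N+\int_0^{L_z}(\mathcal E+T)\,dz+\int_\Omega\big\{(\partial_xf)^2+c_J(\partial_zf)^2+\lambda^2(\partial_z\tilde A)^2+2\lambda^2h(1-g_N)\partial_z\tilde A\big\}. \tag{5.10}
$$

Suppose $M\le M_0$. We bound $T$ by (5.8) and (5.4), and use $\varepsilon\ge\lambda^2(\partial_x\tilde A)^2$. For the last term we use (5.2) together with
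$$
2|h(1-g_N)\partial_z\tilde A|\le\tfrac12(\partial_z\tilde A)^2+2h^2(1-g_N)^2 .
$$
For every configuration this gives
$$
G_\parallel\ge G_N+\frac{\lambda^2}2\int_\Omega|\nabla\tilde A|^2-CM^2L-\frac{Ch^2L^2}N . \tag{5.11}
$$
For a minimizer we compare (5.11) with (5.5), and use (5.2) once more:
$$
\frac1{h^2L^2}\int_\Omega|\vec B-\vec B_*|^2\le C\Big(\frac{\log^22N}L+\frac1N\Big). \tag{5.12}
$$

Now take for $N$ the integer part of $\min(L,e^{2c/|h|})$. Then $M\le C(|h|+c)$, which is below $M_0$ if $c$ and $h_0$ are small. Equation (5.12) gives the bound on $\vec B-\vec B_*$ in (3.7). By (2.6) and the Schwarz inequality,
$$
\Big|\frac{l_z}L-\Theta\Big|\le\frac{\sqrt r}{2|h|L}\,\|\vec B-\vec B_*\|_{L^2(\Omega)} .
$$
This completes the proof of Result C.

### 5.4. The stray field.

Let $G$ be the energy of Result D, and consider any sequence with $L\to\infty$ and $h\to0$. The functional (3.8) is strictly convex and coercive on the admissible functions, so it has a unique minimizer.

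For a smooth admissible $V$, take $A=hLV$, with $a=-A$ inside the sample. For small $h$ we have $|n|\le1/2$, and $G=\lambda^2h^2L^2I(V)+O(h^2)$. Such $V$ are dense, so
$$
\limsup\frac{\min G}{\lambda^2h^2L^2}\le\min I . \tag{5.13}
$$

For a minimizer put $V=A/hL$ and $Y=a/hL$, regarded as functions of $(\xi,\eta)$. Then $\rho=1+h\,\partial_\xi Y$, and
$$
\frac G{\lambda^2h^2L^2}\ge\int_{\mathcal D}\big(|\nabla V|^2+2\partial_\eta V\big)+(s^2-1)\int_{\Omega_1}(\partial_\xi Y)^2+\frac{L^2}{\lambda^2}\int_{\Omega_1}\rho\,(V+Y)^2 . \tag{5.14}
$$
By (5.13), $\nabla V$ and $\partial_\xi Y$ are bounded in $L^2$. So is $Y$, because it vanishes on the sides. In particular $\rho\to1$ in $L^2$, and the last term of (5.14) forces $V+Y\to0$ in measure on $\Omega_1$. This also bounds the mean value of $V$.

Along a subsequence, then, $V$ converges weakly in $H^1(\mathcal D)$ to some $V_\infty$, while $Y$ and $\partial_\xi Y$ converge weakly to $-V_\infty$ and $-\partial_\xi V_\infty$. The condition $Y=0$ on the sides survives this limit, so $V_\infty$ is admissible. Lower semicontinuity and (5.13) show that $V_\infty$ minimizes $I$, and that $\int|\nabla V|^2$ tends to $\int|\nabla V_\infty|^2$. The convergence is therefore strong, and by uniqueness it holds along the whole sequence.

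Finally, suppose that $\nabla V_\infty$ vanishes on an open subset of $\Omega_1$. In $\Omega_1$ the function $V_\infty$ solves an elliptic equation with constant coefficients, so it is analytic, and it would vanish on all of $\Omega_1$. The variational equation of (3.8) would then make it harmonic in $\mathcal D$ with the two sides removed. That set is connected, so $V_\infty\equiv0$. This would require $\int_{\mathcal D}\partial_\eta V=0$ for every admissible $V$, which is false. Result D follows.
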